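\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Wbar}{\overline{\mathbb{W}}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pers}{\mathsf{pers}}
\newcommand{\birth}{\mathsf{birth}}
\newcommand{\death}{\mathsf{death}}
\newcommand{\supp}{\mathsf{supp}}

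\title{Characterizing Compact Sets of Persistence Diagrams\\ Using a Product of Boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guarantees for learning on persistence diagrams usually hold on compact sets, so one needs a way to recognize those sets. Perea, Munch and Khasawneh proved that a set of diagrams is relatively compact in the bottleneck distance exactly when it is bounded, off-diagonally birth bounded and uniformly off-diagonally finite. We give a short, self-contained proof. The three conditions are necessary by a single inequality. They are sufficient because they place the set inside a continuous image of a countable product of compact boxes. Completeness of the space of diagrams is not used, and comes out as a corollary. We also derive the accompanying theorems on approximation by template functions.
\end{abstract}

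\section{Introduction}

A persistence diagram records the births and deaths of the homology classes in a filtered space as a multiset of points in the plane. To learn a quantity from such summaries is to approximate a function on the space $\DD$ of diagrams, equipped with the bottleneck distance $d_B$. Uniform approximation can in general be expected only on compact sets, which raises the question of what the compact subsets of $(\DD,d_B)$ are.

Perea, Munch and Khasawneh \cite{PMK} answered this question with three explicit conditions. Their characterization, Theorem~\ref{thm:main} below, is the subject of this paper. The difficulty in proving it is that a diagram is unordered and may be infinite. Along a convergent sequence of diagrams, points can merge, fall into the diagonal, or even escape to infinity while their persistence shrinks.

\subsection{Our contribution}

We prove the theorem in full, directly from the definition of $d_B$. The proof rests on two observations.

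The first is that the three conditions are controlled by one number: the sum of the death times of the points with persistence at least $\eps$. A matching changes this sum in a controlled way, and all three conditions follow together (Proposition~\ref{prop:necessary}).

The second is that the three conditions allow every diagram in the set to be written in one fixed array of slots. Each band of persistence values gets finitely many slots. Each slot ranges over a compact box that \emph{reaches down to the diagonal}, and unused slots hold the origin. The arrays form a compact product space, and reading a diagram off an array is continuous (Lemma~\ref{lem:pi}). The set therefore lies in a continuous image of a compact space. We never have to track multiplicities, extract subsequences or assemble a limit diagram. The only compactness results used are the Heine--Borel theorem in the plane and Tychonoff's theorem for a countable product.

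We then deduce the approximation results of \cite{PMK}, with a short proof that the rescaled translates of one function separate diagrams.

\subsection{Related work}

The first theorem of this kind is due to Mileyko, Mukherjee and Harer \cite[Theorem~21]{MMH}, for the Wasserstein distances. They characterize totally bounded sets and prove completeness separately. The same route is open for $d_B$: one can round diagrams to a grid and quote the completeness theorem of Blumberg, Gal, Mandell and Pancia \cite{BGMP}. That leaves the construction of limit diagrams to the quoted theorem.

The proof in \cite[Section~3]{PMK} has a separate argument for the necessity of each condition. For sufficiency it cuts the wedge into bands, stabilizes the multiplicities in one band by the pigeonhole principle, extracts subsequences band by band, and shows that a diagonal subsequence converges. We take the bands from that proof. Bubenik and Hartsock \cite[Theorem~7.34]{BH} extend the criterion, through a series of intermediate lemmas, to diagrams on arbitrary metric pairs. We do not aim at that generality.

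Representing diagrams by tuples padded with diagonal points is a familiar idea; see Mitra and Virk \cite{MV}. Closest to our argument is that of Aggarwal, Nichols and Turner \cite{ANT}, who pad with the origin and apply Tychonoff's theorem to diagrams with at most $N$ points in a fixed bounded region. Che et al.\ \cite{CGGMV} lift diagrams to infinite sequences with the supremum metric in order to prove completeness. Our use of a product is also modeled on the classical fact that the sequences dominated by a fixed null sequence form a compact subset of $c_0$. Finally, the unweighted form of inequality \eqref{eq:h} below is standard; compare the box lemma of \cite{CEH} and the version for measures in \cite{EHPR}. What we add is the weighting by death times, and the choice of slots that makes one compact product suffice when neither cardinalities nor births are bounded.

\subsection{Outline}

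Section~\ref{sec:basics} fixes definitions. Section~\ref{sec:compact} contains the whole proof of the compactness theorem, followed by two consequences. Section~\ref{sec:approx} treats template functions, and Section~\ref{sec:discussion} comments on the argument.

\section{Basics}\label{sec:basics}

Our setting is that of \cite{PMK}. We write $\N=\{1,2,\dots\}$, and $\|\cdot\|$ is the $L^\infty$ norm on $\R^2$.

\subsection{The space of persistence diagrams}

Let
\[
\W=\{(b,d)\in\R^2\mid 0\le b<d\},\qquad \Delta=\{(b,b)\mid b\ge0\},\qquad \Wbar=\W\cup\Delta .
\]
For $\xx=(b,d)\in\Wbar$ put $\birth(\xx)=b$, $\death(\xx)=d$ and $\pers(\xx)=d-b$. Since births are nonnegative, $\death(\xx)\ge\pers(\xx)$. Also,
\begin{equation}\label{eq:pers}
|\pers(\xx)-\pers(\yy)|\le 2\|\xx-\yy\| .
\end{equation}

\begin{definition}
A \textbf{persistence diagram} is a multiset in $\W$ which, for each $\eps>0$, has only finitely many points of persistence greater than $\eps$. The set of all diagrams is $\DD$, and $\varnothing$ is the empty diagram.
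\end{definition}

Throughout, the copies of a multiple point are treated as distinct points in counts, sums and matchings.

\subsection{The bottleneck distance}

A \textbf{$\delta$-matching} of two diagrams $D$ and $E$ is a bijection from some of the points of $D$ to some of the points of $E$, such that matched points are at distance less than $\delta$, and every unmatched point of either diagram has persistence less than $2\delta$. The \textbf{bottleneck distance} is the metric
\[
d_B(D,E)=\inf\{\delta>0\mid D\text{ and }E\text{ admit a $\delta$-matching}\}.
\]
In particular, a $\delta$-matching exists whenever $d_B(D,E)<\delta$, and $d_B(D,\varnothing)$ is half the largest persistence in $D$.

\section{Compactness in $\DD$}\label{sec:compact}

\subsection{The three conditions}

\begin{definition}\label{def:conditions}
A set $\Scal\subset\DD$ is
\begin{enumerate}
\item \textbf{bounded} if there is $C>0$ such that all points of all diagrams in $\Scal$ have persistence at most $C$;
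\item \textbf{off-diagonally birth bounded (ODBB)} if for each $\eps>0$ there is $C_\eps\ge0$ such that every point of persistence at least $\eps$, in any diagram of $\Scal$, has birth at most $C_\eps$;
\item \textbf{uniformly off-diagonally finite (UODF)} if for each $\eps>0$ there is $M_\eps\in\N$ such that each diagram in $\Scal$ has at most $M_\eps$ points of persistence at least $\eps$.
\end{enumerate}
\end{definition}

By the formula for $d_B(D,\varnothing)$, the first condition is ordinary boundedness in the metric $d_B$. Recall that a set is \emph{relatively compact} if its closure is compact, and \emph{totally bounded} if finitely many balls of any given radius cover it.

\begin{proposition}\label{prop:necessary}
A totally bounded set $\Scal\subset\DD$ is bounded, ODBB and UODF.
\end{proposition}

\begin{proof}
For $\eps>0$ and $D\in\DD$, consider the finite sum
\[
h_\eps(D)=\sum_{\xx\in D,\ \pers(\xx)\ge\eps}\death(\xx).
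\]
Suppose $d_B(D,E)<\eps/4$ and take an $\eps/4$-matching. Each $\xx$ in the sum has a partner $\yy\in E$. By \eqref{eq:pers} we have $\death(\yy)\ge\pers(\yy)>\eps/2$, so $\death(\xx)<\death(\yy)+\eps/4<2\,\death(\yy)$. Distinct points have distinct partners, and hence
\begin{equation}\label{eq:h}
h_\eps(D)\le 2\,h_{\eps/2}(E).
\end{equation}
Finitely many balls of radius $\eps/4$ cover $\Scal$, so $h_\eps$ is bounded on $\Scal$, say by $H$. Each term of $h_\eps(D)$ is at least $\eps$, and is at least the birth and the persistence of its point. Thus we may take $C_\eps=H$, any integer $M_\eps>H/\eps$, and $C=\max\{1,H\}$ with $H$ the bound for $\eps=1$.
\end{proof}

\subsection{Characterizing compactness in $(\DD,d_B)$}

\begin{theorem}[Perea, Munch and Khasawneh \cite{PMK}]\label{thm:main}
The relatively compact subsets of $(\DD,d_B)$ are exactly those that are bounded, ODBB and UODF.
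\end{theorem}

The proof needs one lemma. For a family $x=(\xx_i)_{i\in I}$ of points of $\Wbar$, let $\pi(x)$ be the multiset of those $\xx_i$ that are not on $\Delta$.

\begin{lemma}\label{lem:pi}
Let $(K_i)_{i\in I}$ be subsets of $\Wbar$ such that, for each $\eps>0$, the set
\[
I_\eps=\{i\in I\mid K_i\text{ contains a point of persistence at least }\eps\}
\]
is finite. Then $\pi:\prod_{i\in I}K_i\to\DD$ is continuous for the product topology.
\end{lemma}

\begin{proof}
Each $\pi(x)$ is a diagram because the sets $I_\eps$ are finite. Fix $x$ and $\eps>0$. The families $y$ with $\|\xx_i-\yy_i\|<\eps$ for all $i\in I_\eps$ form a neighborhood of $x$. For such a $y$, match $\xx_i$ with $\yy_i$ whenever $i\in I_\eps$ and neither point is on $\Delta$. An unmatched point either has its index outside $I_\eps$ or is at distance less than $\eps$ from $\Delta$. In both cases its persistence is less than $2\eps$. So this is an $\eps$-matching, and $d_B(\pi(x),\pi(y))\le\eps$.
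\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
($\Rightarrow$) Relatively compact sets are totally bounded, so Proposition~\ref{prop:necessary} applies.

($\Leftarrow$) Let $\Scal$ satisfy the three conditions, with constants $C$, $C_\eps$ and $M_\eps$. For $k\in\N$ put
\[
\BB_k=\big\{\xx\in\Wbar\mid \birth(\xx)\le C_{C/(k+1)},\ \ \pers(\xx)\le C/k\big\},
\qquad m_k=M_{C/(k+1)},
\]
and let
\[
Q=\BB_1^{m_1}\times\BB_2^{m_2}\times\BB_3^{m_3}\times\cdots .
\]
Each box $\BB_k$ is closed and bounded in $\R^2$, so $Q$ is compact by Tychonoff's theorem. Each box occurs finitely often and $C/k\to0$, so Lemma~\ref{lem:pi} applies. Hence $\pi(Q)$ is compact, and in particular closed.

It remains to see that $\Scal\subset\pi(Q)$. Let $D\in\Scal$. Each point of $D$ has persistence in $\big(\tfrac{C}{k+1},\tfrac{C}{k}\big]$ for exactly one $k$. For a given $k$ there are at most $m_k$ such points, and they all lie in $\BB_k$. List them in any order in the block $\BB_k^{m_k}$, and fill the rest of that block with $(0,0)\in\BB_k$. This gives $x\in Q$ with $\pi(x)=D$.
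\end{proof}

\subsection{Consequences of Theorem~\ref{thm:main}}

Both corollaries are known, the first from \cite{BGMP} and the second from \cite{PMK}.

\begin{corollary}\label{cor:complete}
The space $(\DD,d_B)$ is complete.
\end{corollary}

\begin{proof}
The terms of a Cauchy sequence form a totally bounded set. This set is relatively compact by Proposition~\ref{prop:necessary} and Theorem~\ref{thm:main}. So the sequence has a convergent subsequence, and therefore converges.
\end{proof}

\begin{corollary}
Relatively compact subsets of $\DD$ have empty interior, and $\DD$ is not a countable union of compact sets.
\end{corollary}

\begin{proof}
Adding any finite number of copies of $(0,r)$ to a diagram moves it by at most $r/2$. Hence no ball of radius $r>0$ is UODF. The second claim follows from Corollary~\ref{cor:complete} and the Baire category theorem.
\end{proof}

\section{Approximating Continuous Functions on Persistence Diagrams}\label{sec:approx}

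We now recover the approximation results of \cite[Section~5]{PMK}. Let $C_c(\W)$ be the space of continuous real functions on $\W$ whose support is a compact subset of $\W$. For $g\in C_c(\W)$, define
\[
\nu_g(D)=\sum_{\xx\in D}g(\xx).
\]
The sum is finite, since persistence is bounded away from zero on $\supp(g)$.

\begin{lemma}\label{lem:nu}
For $g\in C_c(\W)$, the function $\nu_g:\DD\to\R$ is continuous. If $g$ is Lipschitz, then $\nu_g$ is Lipschitz on each relatively compact set.
\end{lemma}

\begin{proof}
Set $g=0$ on $\Delta$. Then $g$ is uniformly continuous on $\Wbar$; let $\omega$ be its modulus of continuity. Choose $\eps>0$ with $\pers\ge\eps$ on $\supp(g)$. Let $\Scal$ be relatively compact, with UODF constant $M_\eps$, and let $D,E\in\Scal$ satisfy $d_B(D,E)<\delta$. Take a $\delta$-matching, and pair each unmatched point with its nearest point on $\Delta$. All pairs are at distance less than $\delta$, and at most $2M_\eps$ of them contain a point of $\supp(g)$. Therefore
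\[
|\nu_g(D)-\nu_g(E)|\le 2M_\eps\,\omega(\delta).
\]
Continuity follows by taking $\Scal$ to be a convergent sequence together with its limit. If $g$ is $L$-Lipschitz, then $\omega(\delta)\le L\delta$, and we let $\delta$ decrease to $d_B(D,E)$.
\end{proof}

\begin{definition}
A set $\TT\subset C_c(\W)$ is a \textbf{template system} if for any diagrams $D\ne E$ there is $g\in\TT$ with $\nu_g(D)\ne\nu_g(E)$.
\end{definition}

\begin{theorem}[\cite{PMK}]\label{thm:approx}
Let $\TT$ be a template system and $\mathcal C\subset\DD$ a compact set. Every continuous $F:\mathcal C\to\R$ is a uniform limit of functions $p(\nu_{g_1},\dots,\nu_{g_N})$, where $N\in\N$, $g_1,\dots,g_N\in\TT$ and $p$ is a real polynomial.
\end{theorem}

\begin{proof}
This step is the same as in \cite{PMK}. By Lemma~\ref{lem:nu}, these functions form an algebra of continuous functions on $\mathcal C$. It contains the constants and separates points, so it is uniformly dense by the Stone--Weierstrass theorem.
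\end{proof}

One function is enough to generate a template system.

\begin{theorem}[\cite{PMK}]\label{thm:templates}
Let $f:\R^2\to\R$ be continuous, compactly supported and not identically zero. For $n\in\N$ and $\mm\in\mathbb Z^2$, define $f_{n,\mm}(\xx)=f(n\xx+\mm/n)$ for $\xx\in\W$. Then the functions $f_{n,\mm}$ that belong to $C_c(\W)$ form a template system $\TT$. If $f$ is Lipschitz, then each $\nu_g$ with $g\in\TT$ is Lipschitz on relatively compact sets.
\end{theorem}

\begin{proof}
Let $D\neq E$, and choose $\yy\in\W$ whose multiplicities $\mu$ in $D$ and $\mu'$ in $E$ differ. Diagrams have no accumulation points in $\W$, so $\yy$ has a compact neighborhood $U$ in $\W$ that meets $D$ and $E$ at most in copies of $\yy$. Pick $\zz$ with $f(\zz)\ne0$, and let $\mm_n=\lfloor n\zz-n^2\yy\rfloor$, rounding each coordinate. Then $\zz_n=n\yy+\mm_n/n$ tends to $\zz$, and
\[
f_{n,\mm_n}(\xx)=f\big(\zz_n+n(\xx-\yy)\big).
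\]
For large $n$, the function $g=f_{n,\mm_n}$ is therefore supported in $U$ and has $g(\yy)=f(\zz_n)\ne0$. So $g\in\TT$ and $\nu_g(D)-\nu_g(E)=(\mu-\mu')f(\zz_n)\ne0$. The last claim follows from Lemma~\ref{lem:nu}.
\end{proof}

\begin{remark}
In \cite{PMK} the function $f$ is taken in $C_c(\W)$, although the formula for $f_{n,\mm}$ evaluates it outside $\W$. We read this as a continuous extension to the plane. If $f$ vanishes on the edge $b=0$, extend it by zero. In general, use $f(|b|,d)$ for $|b|<d$ and zero elsewhere. Both extensions preserve compact support and the Lipschitz property.

Some such convention is needed. Suppose the function $\max\{0,1-2\|\xx-(0,2)\|\}$ on $\W$ is extended by zero. If $\mm$ has negative first coordinate, then $f_{n,\mm}$ is either zero or discontinuous on $\W$. Every other $f_{n,\mm}$ vanishes for $b>1/2$. So $\TT$ would not separate $\{(1,2)\}$ from $\varnothing$.
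\end{remark}

\section{Discussion}\label{sec:discussion}

The proof of Theorem~\ref{thm:main} depends on how points are assigned to slots. It would be natural to list the points of each diagram in order of decreasing persistence, but the resulting lists need not lie in a compact product of subsets of the plane. For example, the one-point diagrams $\{(n,n+1/n)\}$ converge to $\varnothing$, while the first entries of their lists are unbounded. When slots are assigned by bands of persistence, such an escaping point moves to later and later slots, and each fixed slot stays in its box.

The remaining difficulties disappear because the boxes are closed, overlap, and meet the diagonal. Points that merge, cross from one band to another, or vanish into $\Delta$ are then just coordinates converging in $Q$. The map $\pi$ is far from injective, but compactness of its image requires only that it be continuous.

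\begin{thebibliography}{9}

\bibitem{ANT}
S.~Aggarwal, J.~Nichols and K.~Turner.
Kernel regression using persistence diagrams.
arXiv:2611.25295, 2026.

\bibitem{BGMP}
A.~J. Blumberg, I.~Gal, M.~A. Mandell and M.~Pancia.
Robust statistics, hypothesis testing, and confidence intervals for persistent homology on metric measure spaces.
\emph{Foundations of Computational Mathematics} 14:745--789, 2014.

\bibitem{BH}
P.~Bubenik and I.~Hartsock.
Topological and metric properties of spaces of generalized persistence diagrams.
arXiv:2205.08506, 2022.

\bibitem{CGGMV}
M.~Che, F.~Galaz-Garc\'ia, L.~Guijarro, I.~Membrillo Solis and M.~Valiunas.
Basic metric geometry of the bottleneck distance.
arXiv:2205.09718, 2022.

\bibitem{CEH}
D.~Cohen-Steiner, H.~Edelsbrunner and J.~Harer.
Stability of persistence diagrams.
\emph{Discrete \& Computational Geometry} 37:103--120, 2007.

\bibitem{EHPR}
A.~Elchesen, I.~Hartsock, J.~A. Perea and T.~Rask.
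Learning on persistence diagrams as Radon measures.
arXiv:2212.08295, 2022.

\bibitem{MMH}
Y.~Mileyko, S.~Mukherjee and J.~Harer.
Probability measures on the space of persistence diagrams.
\emph{Inverse Problems} 27:124007, 2011.

\bibitem{MV}
A.~Mitra and \v{Z}.~Virk.
The space of persistence diagrams on $n$ points coarsely embeds into Hilbert space.
arXiv:1905.09337, 2019.

\bibitem{PMK}
J.~A. Perea, E.~Munch and F.~A. Khasawneh.
Approximating continuous functions on persistence diagrams using template functions.
arXiv:1902.07190, 2019.

\end{thebibliography}

\end{document}
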